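\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\ty}[1]{\mathsf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\title{Schelp's principle fails for graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Say that $G$ \emph{arrows} $H$ if no red/blue coloring of the edges of $G$ avoids a monochromatic $H$, and let $R(H)$ be the Ramsey number of $H$. Schelp suggested that, for sparse $H$, a graph on $R(H)$ vertices does not have to be complete in order to arrow $H$: a large minimum degree should suffice. Results of this kind are known for paths, cycles and trees of bounded degree.

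We show that the principle is false for graphs of bounded degree, even if the host has linearly many extra vertices and its minimum degree is a $1-o(1)$ fraction of its order. There are absolute constants $\eps>0$ and $\Delta$ such that, for every $p$, some graph $H$ of maximum degree at most $\Delta$ is not arrowed by the complete balanced $p$-partite graph on $\lceil(1+\eps)R(H)\rceil$ vertices. The same construction shows that Ramsey numbers of graphs of bounded degree are not attained, even asymptotically, by colorings with a bounded number of parts.

\medskip\noindent
{\small\emph{Mathematics Subject Classification}: 05C55, 05C35, 05D10.}\\
{\small\emph{Key words and phrases}: Ramsey number, minimum degree, half graph, Regularity Lemma.}
\end{abstract}

\section{Introduction}

In this paper a \emph{colored} graph is a graph each of whose edges is red or blue. A graph $G$ \emph{arrows} $H$ if every coloring of $G$ has a monochromatic copy of $H$, and the \emph{Ramsey number} $R(H)$ is the least $N$ for which $K_N$ arrows $H$. For a family $\mc F$, let $R(\mc F)$ be the least $N$ such that every colored $K_N$ contains a monochromatic member of $\mc F$. We write $|G|$ for the order of $G$, $mG$ for the union of $m$ disjoint copies of $G$, and $T_p(N)$ for the complete $p$-partite graph on $N$ vertices whose parts differ in size by at most one.

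By a theorem of Gerencs\'er and Gy\'arf\'as~\cite{GG}, the path on $2n$ vertices satisfies $R(P_{2n})=3n-1$. Many edges of the complete graph turn out to be unnecessary here. For instance, $T_3(3n)$ arrows $P_{2n+1}$ when $n$ is large~\cite{BKLL2}. Following his work with Li and Nikiforov~\cite{LNS}, Schelp~\cite{Sch} proposed to study how general this phenomenon is (see also~\cite[Question~1.1]{KPS}).

\begin{question}[\cite{Sch}]\label{q:schelp}
For which graphs $H$ is there a $c<1$ such that every graph $G$ with $|G|\ge R(H)$ and $\delta(G)\ge c|G|$ arrows $H$?
\end{question}

The point is to find one value of $c$ for an infinite class of graphs. Schelp conjectured that $c=3/4$ is the threshold for paths. This was shown asymptotically by Gy\'arf\'as and S\'ark\"ozy~\cite{GS} and by Benevides, \L uczak, Scott, Skokan and White~\cite{BLSSW}. Balogh, Kostochka, Lavrov and Liu deduced the exact statement from a sharp theorem on cycles.

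\begin{theorem}[\cite{BKLL}]
If $n$ is large, $|G|=3n-1$ and $\delta(G)\ge(3|G|-1)/4$, then $G$ arrows $P_{2n}$.
\end{theorem}

Recently Katz, Pavez-Sign\'e and Skokan settled the question that Schelp asked about trees.

\begin{theorem}[\cite{KPS}]
Let $n$ be large in terms of $\Delta$. If $|G|=2n-1$ and $\delta(G)\ge\lfloor3|G|/4\rfloor$, then $G$ arrows every $n$-vertex tree of maximum degree at most $\Delta$.
\end{theorem}

There are related results for odd cycles in three colors, due to \L uczak and Rahimi~\cite{LR}, and for disjoint triangles, due to Balogh, Freschi and Treglown~\cite{BFT}.

Some sparseness of $H$ is needed, because $T_p(N)$ contains no $K_{p+1}$. All the graphs above have bounded degree, and for this class the principle is true up to a factor depending on the degree. This follows from the proof of Chv\'atal, R\"odl, Szemer\'edi and Trotter that such graphs have linear Ramsey numbers. Lee studied it quantitatively under the name of stable Ramsey numbers.

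\begin{theorem}[\cite{CRST}; see also~\cite{Lee}]\label{thm:crst}
For every $\Delta$ there are $C$ and $\eta>0$ such that if $\Delta(H)\le\Delta$, $|G|\ge C|H|$ and $\delta(G)\ge(1-\eta)|G|$, then $G$ arrows $H$.
\end{theorem}

The exact form of Question~\ref{q:schelp} can fail because of a small additive term (see Example~1 below). We therefore consider the following weak form, which disregards such terms and asks for no particular value of $c$.

\begin{question}\label{q:weak}
Given $\Delta$ and $\eps>0$, is there an $\eta>0$ such that, whenever $\Delta(H)\le\Delta$, every graph $G$ with $|G|\ge(1+\eps)R(H)$ and $\delta(G)\ge(1-\eta)|G|$ arrows $H$?
\end{question}

There is a good reason to expect a positive answer. Asymptotically sharp bounds on $R(H)$ are usually proved with the Regularity Lemma. The reduced graph in such a proof is only almost complete, so the proof tolerates the loss of a small fraction of the edges at each vertex.

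\section{Results}

Our main theorem answers Question~\ref{q:weak} in the negative.

\begin{theorem}\label{thm:main}
There are constants $\eps>0$ and $\Delta$ with the following property. For every positive integer $p$ there are arbitrarily large graphs $H$ with $\Delta(H)\le\Delta$ such that, for $N=\lceil(1+\eps)R(H)\rceil$, the graph $T_p(N)$ does not arrow $H$.
\end{theorem}

The minimum degree of $T_p(N)$ is $N-\lceil N/p\rceil$, and neither $\eps$ nor $\Delta$ depends on $p$. Hence there is a sequence of graphs $H$ of bounded degree, each of which is not arrowed by some graph of order $N\ge(1+\eps)R(H)$ and minimum degree $N-o(N)$. By Theorem~\ref{thm:crst}, the factor $1+\eps$ cannot be replaced by one that tends to infinity with $p$ while $\Delta$ stays fixed.

Our second theorem concerns lower bounds. A colored complete graph is a \emph{$p$-part blow-up} if its vertices can be divided into at most $p$ parts so that the color of an edge is determined by the parts containing its ends. The classical extremal colorings for paths, cycles and disjoint triangles are of this kind, with $p\le3$. In general, no bounded number of parts is enough.

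\begin{theorem}\label{thm:parts}
There are constants $\eps>0$ and $\Delta$ with the following property. For every positive integer $p$ there are arbitrarily large graphs $H$ with $\Delta(H)\le\Delta$ such that every $p$-part blow-up on at least $(1-\eps)R(H)$ vertices contains a monochromatic $H$.
\end{theorem}

The first example below explains why Question~\ref{q:weak} allows extra vertices. The second is the source of both theorems.

\medskip\noindent\textbf{Example 1:} Burr, Erd\H{o}s and Spencer~\cite{BES} showed that $R(mK_3)=5m$ for $m\ge2$. Modify their coloring as follows. Take a red clique $X$ on $2m-1$ vertices, a blue clique $Y$ on $3m-1$ vertices, and two further vertices that are not adjacent to each other. Join these two to $X$ in blue, and color all edges leaving $Y$ red. Every blue triangle lies in $Y$, and every red triangle has at least two vertices in $X$. So $K_{5m}$ minus an edge does not arrow $mK_3$. However, only one extra vertex has been gained.

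\medskip\noindent\textbf{Example 2:} Place $3n$ vertices in a linear order $\prec$ and assign them to sets $A_0,A_1,A_2$ in rotation. For $x\in A_i$ and $y\in A_{i+1}$ (indices modulo $3$), color $xy$ blue if $x\prec y$ and red otherwise. Each pair of sets spans a \emph{half graph}, the standard example in which irregular pairs cannot be avoided~\cite{ADLRY}. No triangle meeting all three sets is monochromatic.

Consider sequences of disjoint sets that run through $A_0,A_1,A_2$ cyclically, with consecutive sets completely joined in blue. In this coloring a short sequence of that kind covers at most about $n$ vertices. If we cut the order into $p$ intervals and delete the edges inside each, then there is no long sequence either. In contrast, we will see that \emph{every} coloring of $K_{n,n,n}$ without a monochromatic triangle has such a sequence on $1.01n$ vertices. Thus deleting a tiny fraction of the edges gains a constant factor.

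\medskip
The rest of the proof turns Example~2 into a Ramsey problem for one graph. The main difficulty is that the number of possible shapes of a short sequence grows with $p$, while $\Delta$ and $\eps$ must not. In Section~\ref{sec:chain} we find the sequence, with consecutive sets of comparable size. In Section~\ref{sec:selector} we fit all shapes into one graph of bounded degree and linear order. In Sections~\ref{sec:frame} and~\ref{sec:force} we build a bounded family of graphs that forces the vertex partition we need. In Section~\ref{sec:single} we replace this family by one graph.

Several ingredients have a history. The use of expanders to prevent embeddings in a coloring goes back at least to Graham, R\"odl and Ruci\'nski~\cite{GRR}. Enforcing lists with a rigid subgraph is a standard device for graph homomorphisms~\cite{HN}. Section~\ref{sec:single} follows the scheme of Burr, Erd\H{o}s and Spencer~\cite{BES}, Burr~\cite{Burr}, Buci\'c and Sudakov~\cite{BS}, and Sulser and Truji\'c~\cite{ST} for Ramsey numbers of multiple copies. In their exact results the number of copies grows with the order of the graph. We need it to be bounded, and achieve this for a special kind of graph.

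Our graphs $H$ have a bounded number of components but are not connected, and our $\eps$ is very small. We do not know whether $H$ can be chosen connected, or whether $\eps$ can be made large by increasing $\Delta$.

\section{Tools}

\subsection{The Regularity Lemma and the Blow-up Lemma}

\begin{defn}
Let $X,Y$ be disjoint vertex sets in a graph, and let $d(X,Y)=e(X,Y)/(|X||Y|)$. The pair $(X,Y)$ is \emph{$\eps$-regular} if $|d(X',Y')-d(X,Y)|<\eps$ whenever $X'\subseteq X$, $Y'\subseteq Y$, $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$. It is \emph{$(\eps,\lambda)$-super-regular} if $d(X',Y')>\lambda$ for all such $X',Y'$, and every vertex on either side is adjacent to more than a $\lambda$ fraction of the other side.
\end{defn}

In a colored complete graph, a pair is $\eps$-regular in red exactly when it is $\eps$-regular in blue. The next statement follows from the usual one by discarding the few clusters that lie in many irregular pairs.

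\begin{theorem}[Szemer\'edi~\cite{Sz}]\label{thm:reg}
For all $\eps>0$ and $k_0$ there is a $k_1$ such that every graph of sufficiently large order $N$ has disjoint vertex sets $C_1,\dots,C_k$ of equal size, with $k_0\le k\le k_1$, that cover all but at most $\eps N$ vertices, and such that each $C_i$ lies in at most $\eps k$ pairs $(C_i,C_j)$ that are not $\eps$-regular.
\end{theorem}

We use two forms of the Blow-up Lemma. In both, $B$ is a graph on $[k]$, the sets $C_1,\dots,C_k$ are disjoint vertex sets of size $w$ in a graph $G$, and $\varphi$ is a homomorphism from a graph $F$ to $B$.

\begin{theorem}[Koml\'os, S\'ark\"ozy and Szemer\'edi~{\cite[Theorem 1 and Remark 13]{KSS}}]\label{thm:blow}
For all $\Delta$, $k$ and $\lambda>0$ there are $\eps,\alpha>0$ such that the following holds for large $w$. Suppose that $(C_i,C_j)$ is $(\eps,\lambda)$-super-regular for all $ij\in E(B)$, that $\Delta(F)\le\Delta$, and that $|\varphi^{-1}(i)|\le w$ for all $i$. Suppose that at most $\alpha w$ vertices $x$ of $F$ are given target sets $T_x\subseteq C_{\varphi(x)}$ of size at least $\lambda w$. Then $F$ embeds in $G$ with each $x$ in $C_{\varphi(x)}$, and in $T_x$ if this is given.
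\end{theorem}

In the second form, $\eps$ does not depend on $k$.

\begin{theorem}[see~\cite{BKTW} or~{\cite[Lemma 2.4]{Lee}}]\label{thm:almost}
For all $\Delta$ and $\beta>0$ there is an $\eps>0$ such that the following holds for every $k$ and all sufficiently large $w$. Suppose that $(C_i,C_j)$ is $\eps$-regular with density at least $\beta$ for all $ij\in E(B)$, that $\Delta(F),\Delta(B)\le\Delta$, and that $|\varphi^{-1}(i)|\le(1-\beta)w$ for all $i$. Then $F$ embeds in $G[C_1\cup\dots\cup C_k]$.
\end{theorem}

\subsection{Equitable partitions and joined pairs}

\begin{theorem}[Hajnal and Szemer\'edi~\cite{HS}]\label{thm:hs}
If $\Delta(F)<t$, then $V(F)$ can be partitioned into $t$ independent sets whose sizes differ by at most one.
\end{theorem}

A pair $(X,Y)$ of disjoint vertex sets is \emph{$\gamma$-joined} if there is an edge between any $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\gamma|X|$ and $|Y'|\ge\gamma|Y|$.

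\begin{lemma}\label{lem:joined}
For every $\gamma\in(0,1)$ there is a $d_\gamma$ such that for every $w$ there is a connected bipartite graph of maximum degree at most $d_\gamma$ whose two parts have size $w$ and are $\gamma$-joined.
\end{lemma}

\begin{proof}
Take a Hamiltonian path together with $d$ independent random perfect matchings. There are at most $4^w$ pairs $(X',Y')$. Each is missed by all the matchings with probability at most $(1-\gamma)^{\gamma wd}$, which is less than $4^{-w}$ if $d$ is large in terms of $\gamma$.
\end{proof}

\section{Main part of the proof of Theorems~\ref{thm:main} and~\ref{thm:parts}}\label{sec:main}

Fix $p$ and put $L=3p$. Throughout, $n$ is a sufficiently large multiple of an integer that depends only on $p$, and $p$ divides $n$. A \emph{constant} never depends on $p$ or $n$. Put $K=15000$ and $\kappa=2\cdot10^9$.

\subsection{Two colored graphs}

We use eleven \emph{working types}
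\[
\ty A_0,\ \ty A_1,\ \ty A_2,\ \ty O,\ \ty L,\ \ty C,\ \ty R,\ \ty T_1,\ \ty F_1,\ \ty T_2,\ \ty F_2,
\]
and $s$ further types called \emph{anchors}, where $s$ is a large constant. The three pairs $\ty A_i\ty A_{i+1}$ (indices modulo $3$) are \emph{free}. Every other unordered pair of types $\sigma,\tau$, with $\sigma=\tau$ allowed, receives a color $\chi(\sigma,\tau)$. Among working types, the pairs
\begin{equation}\label{eq:red}
\ty L\ty R,\quad \ty C\ty F_1,\quad \ty T_1\ty F_1,\quad \ty T_1\ty F_2,\quad \ty T_2\ty F_2,\quad \ty T_2\ty O
\end{equation}
are red, and all other pairs that are not free are blue. The pairs containing an anchor are colored so that the following hold.
\begin{enumerate}
\item[(P1)] For every color $c$, every set $\Lambda$ of at most three types and every type $\tau\notin\Lambda$, there is an anchor $\rho\notin\Lambda\cup\{\tau\}$ with $\chi(\rho,\tau)\ne c$ and $\chi(\rho,\sigma)=c$ for all $\sigma\in\Lambda$.
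\item[(P2)] Let $\pi$ be a permutation of the anchors and let $c,c'$ be colors. If $\chi(\pi\sigma,\pi\tau)=c'$ for all distinct anchors $\sigma,\tau$ with $\chi(\sigma,\tau)=c$, then $\pi$ is the identity and $c=c'$.
\end{enumerate}
A random choice works when $s$ is large. Indeed, (P1) fails with probability $O(s^4(15/16)^s)$, and (P1) implies (P2) for the identity. If $\pi$ moves $i\ge2$ anchors, then it moves at least $i(s-2)/2$ pairs of distinct anchors. For at least a third of these pairs $e$, the sets $\{e,\pi e\}$ are disjoint from one another. Independently, each such $e$ violates the hypothesis of (P2) with probability $1/4$. Finally, $\sum_{i\ge2}4s^i(3/4)^{i(s-2)/6}\to0$ as $s\to\infty$.

Take disjoint sets $V_\sigma$, one for each type. Their size is $n$ for $\ty A_0,\ty A_1,\ty A_2$, it is $\kappa n$ for the other working types, and it is $u=44s\kappa n$ for anchors. Let $M$ be their total size, so that $M/n$ is a constant.

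Define a colored complete graph $G_0$ on $\bigcup V_\sigma$. If $\sigma\tau$ is not free, the edges between $V_\sigma$ and $V_\tau$ have color $\chi(\sigma,\tau)$. The edges between $V_{\ty A_0}$, $V_{\ty A_1}$ and $V_{\ty A_2}$ are colored as in Example~2, using an order $\prec$. Cut this order into $p$ intervals of length $3n/p$, and let $G_1$ be obtained from $G_0$ by deleting all edges inside each interval.

\subsection{Chains, gadgets and five lemmas}

Let $W_0,W_1,W_2$ be disjoint vertex sets in a colored graph, with indices modulo $3$. A \emph{forward} path or cycle is one in which each vertex in $W_i$, other than the last vertex of a path, is followed by a vertex in $W_{i+1}$. A \emph{chain} is a sequence of disjoint nonempty sets $X_1,\dots,X_h$ such that $X_i\subseteq W_{a+i}$ for some fixed $a$, and $X_i$ is completely joined to $X_{i+1}$ in blue for each $i<h$. Its \emph{length} is $h$ and its \emph{order} is $\sum|X_i|$. It is \emph{smooth} if the sizes of consecutive sets differ by a factor of at most $K$.

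\begin{lemma}\label{lem:chain}
Let $W_0,W_1,W_2$ be disjoint sets of size $n'\ge1$ in a colored complete graph. Suppose that no triangle meeting all three sets is monochromatic. Then there is no monochromatic forward cycle, and there is a smooth chain of order at least $1.01n'$.
\end{lemma}

A \emph{system} in a colored graph is a collection of disjoint vertex sets $W_\sigma$, one for each type. Chains in a system are taken with respect to $W_{\ty A_0},W_{\ty A_1},W_{\ty A_2}$. For a color $c$, a system is \emph{$c$-good} if
\begin{itemize}
\item $|V_\sigma|-\xi n\le|W_\sigma|\le|V_\sigma|$ for all $\sigma$, and
\item whenever $\chi(\sigma,\tau)=c$, each vertex of $W_\sigma$ is joined in color $c$ to all but at most $\xi n$ vertices of $W_\tau$.
\end{itemize}
Here $\xi=10^{-4}/\Delta_2$, where $\Delta_2\ge\Delta_1\ge2$ are the constants in the next two lemmas. They are defined without reference to $\xi$.

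A \emph{gadget} is a graph $D$ on at most $\kappa n/2$ vertices, together with a color $c$ and, for each vertex $v$, a list $\Lambda(v)$ of one, two or three types. It is \emph{realized} in a system if $D$ has an embedding in color $c$ that sends each $v$ into some $W_\sigma$ with $\sigma\in\Lambda(v)$. In $G_0$ and $G_1$ we always use the system $(V_\sigma)$.

\begin{lemma}\label{lem:selector}
There is a constant $\Delta_1$ and a blue gadget $D^*$ of maximum degree at most $\Delta_1$ such that
\begin{enumerate}
\item[(a)] $D^*$ is not realized in $G_0$;
\item[(b)] $D^*$ is realized in every blue-good system that has a smooth chain of length at most $L$ and order at least $1.009n$.
\end{enumerate}
\end{lemma}

The next lemma replaces a gadget by an ordinary graph. Call a graph \emph{large} if it is connected and its order is between $M/2$ and $M$.

\begin{lemma}\label{lem:frame}
There is a constant $\Delta_2$ with the following property. For every gadget $D$ of color $c$ and maximum degree at most $\Delta_1$, there is a large graph $F(D)$ of maximum degree at most $\Delta_2$ such that
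\begin{enumerate}
\item[(a)] if $G\in\{G_0,G_1\}$ contains $F(D)$ in either color, then $D$ is realized in $G$;
\item[(b)] if $D$ is realized in a $c$-good system of a colored graph, then this graph contains $F(D)$ in color $c$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:force}
There are constants $\eps_0\in(0,1/2)$, $\ell_0$ and $\Delta_3$, and a family $\mc E$ of at most $\ell_0$ large graphs of maximum degree at most $\Delta_3$, such that
\begin{enumerate}
\item[(a)] $G_0$ contains no monochromatic member of $\mc E$;
\item[(b)] if a colored complete graph on $M_0=\lceil(1-\eps_0)M\rceil$ vertices contains no monochromatic member of $\mc E$, then, possibly after the two colors are interchanged, it has a $c$-good system for some color $c$.
\end{enumerate}
\end{lemma}

For a graph $F$, let $F^+$ be obtained by adding, for each $v\in V(F)$, a new vertex $z_v$ adjacent to $v$ and to the neighbors of $v$ in $F$. (This is a variant of Mycielski's construction~\cite{My}.) Then $\Delta(F^+)\le2\Delta(F)+1$. The last lemma does not involve $G_0$ or $G_1$.

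\begin{lemma}\label{lem:single}
For all positive integers $\Delta$ and $\ell$ there is an $m$ such that the following holds for all sufficiently large $M$. Let $\mc F$ be a nonempty family of at most $\ell$ large graphs of maximum degree at most $\Delta$. Let $Q$ be their disjoint union, let $f=|Q|$, and let $H=mQ^+$.
\begin{enumerate}
\item[(a)] If a colored graph $G$ has no monochromatic member of $\mc F$, then one can add $3mf-2$ vertices, each adjacent to all other vertices, and color the new edges so that there is no monochromatic $H$.
\item[(b)] Let $r\ge2$. If every $r$ vertices of a colored complete graph on $3mf+r-2$ vertices span a monochromatic member of $\mc F$, then this graph contains a monochromatic $H$.
\end{enumerate}
In particular, $R(H)=3mf+R(\mc F)-2$.
\end{lemma}

\subsection{Deduction of the theorems}

Consider the following gadgets.
\begin{enumerate}
\item[(G1)] For each pair $\sigma\tau$ that is not free, one edge with lists $\{\sigma\}$ and $\{\tau\}$, in the color other than $\chi(\sigma,\tau)$.
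\item[(G2)] For each color, a triangle with lists $\{\ty A_0\},\{\ty A_1\},\{\ty A_2\}$.
\item[(G3)] The gadget $D^*$.
\item[(G4)] For each $a\in\mathbb Z_3$, a blue path $v_1\dots v_{L+1}$ with $\Lambda(v_i)=\{\ty A_{a+i}\}$.
\end{enumerate}
Let $\mc F_0$ consist of $\mc E$ and the graphs $F(D)$ for the gadgets $D$ in (G1)--(G3). Let $\mc F_1$ be obtained from $\mc F_0$ by adding the graphs $F(D)$ for (G4). Both families consist of at most $\ell$ large graphs of maximum degree at most $\Delta_4$, where $\ell$ and $\Delta_4$ are constants.

\begin{claim}\label{cl:family}
For $i\in\{0,1\}$, the graph $G_i$ contains no monochromatic member of $\mc F_i$. On the other hand, every colored complete graph on $M_0$ vertices contains a monochromatic member of $\mc F_1$, and every $p$-part blow-up on $M_0$ vertices contains a monochromatic member of $\mc F_0$.
\end{claim}

\begin{proof}
No gadget in (G1)--(G3) is realized in $G_0$, or in its subgraph $G_1$. In $G_1$, each step of a blue forward path moves to a later one of the $p$ intervals, so no gadget in (G4) is realized there. The first assertion now follows from Lemmas~\ref{lem:frame}(a) and~\ref{lem:force}(a).

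Take a colored complete graph on $M_0$ vertices with no monochromatic member of $\mc F_0$. Interchanging the colors affects none of the assertions, so by Lemma~\ref{lem:force} we may assume that it has a $c$-good system $(W_\sigma)$. By Lemma~\ref{lem:frame}(b), no gadget of color $c$ in (G1) is realized in this system. Hence, whenever $\chi(\sigma,\tau)$ is the other color, so is every edge between $W_\sigma$ and $W_\tau$. The system is therefore good in both colors, and by Lemma~\ref{lem:frame}(b) it realizes no gadget in (G1)--(G3).

As (G2) is not realized, Lemma~\ref{lem:chain} applies to subsets of $W_{\ty A_0},W_{\ty A_1},W_{\ty A_2}$ of size $\lceil(1-\xi)n\rceil$. It gives a smooth chain of order at least $1.01(1-\xi)n\ge1.009n$. As $D^*$ is not realized, this chain has length greater than $L$. So it contains a blue forward path $v_1\dots v_{3p+1}$. This realizes a gadget in (G4), and Lemma~\ref{lem:frame}(b) gives a monochromatic member of $\mc F_1$.

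Finally, suppose that the coloring is a $p$-part blow-up. Two of the $p+1$ vertices $v_1,v_4,\dots,v_{3p+1}$ lie in the same part, say $v_i$ and $v_j$ with $i<j$. Then $v_{j-1}v_i$ is blue, so $v_i\dots v_{j-1}$ is a blue forward cycle. This contradicts Lemma~\ref{lem:chain}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:parts}]
Let $m$ be given by Lemma~\ref{lem:single} for $\Delta_4$ and $\ell$, and put
\[
\Delta=2\Delta_4+1,\qquad \eps=\frac{\eps_0}{2(3m\ell+1)}.
\]
For $i\in\{0,1\}$, let $H_i$ and $f_i$ be the graph and the number that Lemma~\ref{lem:single} associates with $\mc F_i$. Then $\Delta(H_i)\le\Delta$ and $|H_i|\ge M$. Put
\[
N_i=3mf_i+M-2,\qquad N_i'=3mf_i+M_0-2.
\]
Since $N_i\le(3m\ell+1)M$ and $M$ is large,
\begin{equation}\label{eq:gap}
N_i-N_i'\ge\eps_0M-1\ge\eps N_i .
\end{equation}

By Claim~\ref{cl:family} and Lemma~\ref{lem:single}(b), we have $R(H_1)\le N_1'$. Thus $\lceil(1+\eps)R(H_1)\rceil\le N_1$ by~\eqref{eq:gap}. Applying Lemma~\ref{lem:single}(a) to $G_1$ gives a colored graph on $N_1$ vertices with no monochromatic $H_1$. Its missing edges lie inside $p$ disjoint sets of size $3n/p\le\lfloor N_1/p\rfloor$, so it contains $T_p(N)$ for all $N\le N_1$. This proves Theorem~\ref{thm:main}.

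Applying Lemma~\ref{lem:single}(a) to the complete graph $G_0$ gives $R(H_0)>N_0$. Thus $(1-\eps)R(H_0)\ge N_0'$ by~\eqref{eq:gap}. Every induced subgraph of a $p$-part blow-up is again one. So by Claim~\ref{cl:family} and Lemma~\ref{lem:single}(b), every $p$-part blow-up on at least $N_0'$ vertices contains a monochromatic $H_0$. This proves Theorem~\ref{thm:parts}.
\end{proof}

\section{Proof of Lemma~\ref{lem:chain}}\label{sec:chain}

Suppose that $x_1x_2\dots x_k$ is a shortest forward cycle in color $c$. Then $3$ divides $k$, and $k\ge6$. The triangles $x_1x_2x_3$ and $x_3x_4x_5$ show that $x_1x_3$ and $x_3x_5$ have the other color. The triangle $x_1x_3x_5$ also meets all three sets, so $x_1x_5$ has color $c$. Now $x_1x_5x_6\dots x_k$ is a shorter forward cycle in color $c$, a contradiction.

Direct each red edge between $W_i$ and $W_{i+1}$ towards $W_i$. By the above, the resulting digraph is acyclic. Hence $W_0\cup W_1\cup W_2$ has a linear order in which
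\begin{equation}\label{eq:order}
\text{if $x\in W_i$ precedes $y\in W_{i+1}$, then $xy$ is blue.}
\end{equation}

Call an interval $I$ of this order \emph{balanced} if $|I\cap W_i|\ge|I|/4$ for each $i$. The whole order is balanced. Partition it into consecutive nonempty balanced intervals $I_1,\dots,I_k$, such that neighboring intervals differ in length by a factor of at most $12$, with $k$ as large as possible.

Call $I_j$ \emph{short} if one of its neighbors is more than four times as long. Charging each short interval to such a neighbor shows that the short intervals have total length at most $2\cdot3n'/4$. So the others have total length at least $3n'/2$.

Suppose that $I_j$ is not short, and split it into two intervals as evenly as possible. Both have length at least $|I_j|/3$, so the condition on neighboring lengths still holds. By the maximality of $k$, one of the two is not balanced; call it $U_j$. Some $W_i$ contains less than $1/4$ of $U_j$, and so another contains more than $3/8$ of it. Thus
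\begin{equation}\label{eq:skew}
\max_i|U_j\cap W_i|-\min_i|U_j\cap W_i|\ge|U_j|/8\ge|I_j|/24 .
\end{equation}
If $I_j$ is short, let $U_j$ be the empty interval at the start of $I_j$.

Choose a parity such that the intervals $I_j$ that are not short and have $j$ of this parity have total length at least $3n'/4$. Call all $I_j$ with $j$ of this parity \emph{switching}, and call the others \emph{plain}.

For each $a\in\{0,1,2\}$, traverse the order with a counter that starts at $a$. The counter does not change in plain intervals. In each switching interval $I_j$ it increases by one, either just before $U_j$ or just after $U_j$. We \emph{collect} a vertex if it lies in $W_i$, where $i$ is the current value of the counter. In each switching interval, we take the option that collects more vertices of $U_j$.

Outside the sets $U_j$ in switching intervals, the three counters show three consecutive integers. So each vertex there is collected exactly once in the three traversals. From a set $U_j$ in a switching interval, with $u_i=|U_j\cap W_i|$, the traversals collect in total
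\[
\sum_{i\in\mathbb Z_3}\max\{u_i,u_{i+1}\}=|U_j|+\max_iu_i-\min_iu_i
\]
vertices. By~\eqref{eq:skew}, the grand total is at least $3n'+n'/32$. Fix a traversal that collects at least $(1+1/96)n'$ vertices, and group these by the value of the counter. By~\eqref{eq:order}, consecutive groups are completely joined in blue.

It remains to compare the sizes of the groups. If $k=1$, there are two groups, each of size at most $n'$ and hence at least $n'/96$, and we are done. Let $k\ge2$. The group that meets a plain interval $I_j$ lies in $I_{j-1}\cup I_j\cup I_{j+1}$, so its size is between $|I_j|/4$ and $25|I_j|$. Successive plain intervals differ in length by a factor of at most $144$. So their groups differ in size by a factor of at most $14400\le K$.

There are at most two other groups: a first one inside $I_1$ and a last one inside $I_k$. Each is at most $48$ times as large as its neighbor. Discard it if it is smaller than $1/K$ times its neighbor. What remains is a smooth chain of order at least $(1+1/96-2/K)n'\ge1.01n'$. \qed

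\section{Proof of Lemma~\ref{lem:selector}}\label{sec:selector}

Let $\gamma=10^{-3}$, $q=10^{-8}$ and $\theta=1/(1000LK^L)$. A \emph{profile} is a tuple $(a;x_1,\dots,x_h)$ such that $a\in\mathbb Z_3$, $h\le L$, the $x_i$ are positive multiples of $\theta$, consecutive $x_i$ differ by a factor of at most $2K$, and $1.007\le\sum x_i\le3$. List the profiles as $(a_j;x^j_1,\dots,x^j_{h_j})$ for $j\in[J]$. The number $J$ depends on $p$ but not on $n$.

In a chain as in Lemma~\ref{lem:selector}(b), every set has size at least $n/(LK^L)=1000\theta n$. Shrinking each set to a multiple of $\theta n$ loses at most $0.1\%$ of it. So for some $j$ the system has a chain whose $i$th set lies in $W_{\ty A_{a_j+i}}$ and has size $x^j_in$, for $i\in[h_j]$. We call this a \emph{chain with profile $j$}.

We first construct one graph that contains a sparse model of every profile as an induced subgraph.

\begin{claim}\label{cl:universal}
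There is a graph $\Gamma$ on $n/q$ vertices, with maximum degree at most a constant, that has for each $j\in[J]$ disjoint sets $X^j_1,\dots,X^j_{h_j}$ with the following properties.
\begin{enumerate}
\item[(i)] $|X^j_i|=x^j_in$ for all $i$.
\item[(ii)] Every edge inside $\bigcup_iX^j_i$ runs between $X^j_i$ and $X^j_{i+1}$ for some $i$.
\item[(iii)] Each pair $(X^j_i,X^j_{i+1})$ is $\gamma$-joined.
\end{enumerate}
\end{claim}

\begin{proof}
Fix $j$ for the moment. Define a probability measure $\mu_j$ on $\Omega_j=\{0,1,\dots,h_j\}$ by $\mu_j(i)=qx^j_i$ for $i\ge1$, so that $\mu_j(0)\ge1-3q$. Define a symmetric function $\nu_j$ on $\Omega_j^2$ as follows. Put
\[
\nu_j(i,i+1)=q^2\min\{x^j_i,x^j_{i+1}\}\qquad(1\le i<h_j),
\]
and $\nu_j(i,i')=0$ if $i,i'\ge1$ and $|i-i'|\ne1$. The values involving $0$ are determined by requiring $\sum_{i'}\nu_j(i,i')=\mu_j(i)$ for all $i$. Then $\nu_j(i,0)\ge(1-2q)\mu_j(i)$ for $i\ge1$, and $\nu_j(0,0)\ge\mu_j(0)-3q\ge(1-4q)\mu_j(0)$.

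Thus $P_j(i,i')=\nu_j(i,i')/\mu_j(i)$ is a stochastic matrix that is self-adjoint on $L^2(\mu_j)$, and every row puts mass at least $1-4q$ on $0$. It follows that $\max P_jg-\min P_jg\le4q(\max g-\min g)$ for every real function $g$. So each eigenvalue with a nonconstant eigenvector has absolute value at most $4q$. Eigenvalues multiply under tensor products. Hence any tensor product $P$ of some of the $P_j$ has norm at most $4q$ on functions of mean zero, with respect to the product measure. In particular, if $g,g'$ take values in $[0,1]$ and have mean at least $\gamma/2$, then
\begin{equation}\label{eq:mix}
\langle g,Pg'\rangle\ge\gamma^2/4-4q\ge\gamma^2/8 .
\end{equation}

Take $n/q$ vertices and give each vertex $v$ a label $\omega(v)\in\prod_j\Omega_j$, so that the proportions of the labels are exactly given by $\prod_j\mu_j$. This is possible by our divisibility assumption on $n$. Let $X^j_i=\{v:\omega_j(v)=i\}$ for $i\ge1$; then (i) holds. Put $d=8(2K+1)/(q\gamma^2)$. Join distinct vertices $v,v'$ independently with probability
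\[
\frac{dq}{n}\prod_{j=1}^J\frac{\nu_j(\omega_j(v),\omega_j(v'))}{\mu_j(\omega_j(v))\,\mu_j(\omega_j(v'))},
\]
which is less than $1$ for large $n$. Then (ii) holds, and every vertex has expected degree at most $d$.

Fix $j$ and $i<h_j$, and let $x=\min\{x^j_i,x^j_{i+1}\}$. Let $S\subseteq X^j_i$ and $T\subseteq X^j_{i+1}$ each contain at least a $\gamma/2$ fraction of their set. For $\omega'\in\prod_{j'\ne j}\Omega_{j'}$, consider the vertices of $X^j_i$ whose other coordinates are $\omega'$, and let $g(\omega')$ be the fraction of them that lie in $S$. Define $g'$ from $T$ in the same way, and let $P=\bigotimes_{j'\ne j}P_{j'}$. By~\eqref{eq:mix}, the expected number of edges between $S$ and $T$ is
\[
\frac{dq}{n}\Big(\frac nq\Big)^2\nu_j(i,i+1)\,\langle g,Pg'\rangle=dqxn\,\langle g,Pg'\rangle\ge(2K+1)xn .
\]
So there is no such edge with probability at most $e^{-(2K+1)xn}$, while there are at most $2^{(2K+1)xn}$ choices of $(S,T)$. The number of pairs $(j,i)$ does not depend on $n$. Hence, with probability tending to $1$, all pairs $(X^j_i,X^j_{i+1})$ are $(\gamma/2)$-joined.

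By Chebyshev's inequality, with probability tending to $1$, each $X^j_i$ also meets at most $2d|X^j_i|$ edges. In that case at most $\gamma|X^j_i|/2$ of its vertices have degree greater than $8d/\gamma$. Deleting all edges at vertices of degree greater than $8d/\gamma$ gives the required graph.
\end{proof}

We now define $D^*$. Its \emph{core} has vertex set $V(\Gamma)\times\mathbb Z_3$, with $(v,a)$ adjacent to $(v',a')$ when $vv'\in E(\Gamma)$ and $a\ne a'$. The list of $(v,a)$ is $\{\ty A_a,\ty O\}$. Put $Z^j_i=X^j_i\times\{a_j+i\}$ and $Z^j=\bigcup_iZ^j_i$. These sets also satisfy (i)--(iii). Partition the core into \emph{classes}, where two vertices are in the same class if they belong to exactly the same sets $Z^j$. There are at most $2^J$ classes. We add the following paths.
\begin{itemize}
\item A path $w_0w_1\dots w_{J+1}$. The list of $w_0$ is $\{\ty L\}$, the list of $w_{J+1}$ is $\{\ty R\}$, and the other lists are $\{\ty L,\ty C,\ty R\}$.
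\item For each $j\in[J]$, a path $\Pi_j$ with one vertex $y_{j,Z}$ for each class $Z\subseteq Z^j$. All its lists are $\{\ty T_1,\ty F_1\}$, and one of its ends is joined to $w_j$.
\item For each class $Z$, a path $\Pi_Z$ with all lists $\{\ty T_2,\ty F_2\}$. It is joined by a perfect matching to the set $Z\cup\{y_{j,Z}:Z\subseteq Z^j\}$.
\end{itemize}
The maximum degree of $D^*$ is at most a constant $\Delta_1$. For large $n$, its order is at most $7n/q\le\kappa n/2$.

\medskip\noindent\textbf{Proof of (a).} Suppose that $D^*$ is realized in $G_0$. We use the red pairs in~\eqref{eq:red} from left to right. As $\ty L\ty R$ is red, some $w_j$ with $j\in[J]$ has type $\ty C$. Its neighbor on $\Pi_j$ then has type $\ty T_1$, and so does all of $\Pi_j$. For each class $Z\subseteq Z^j$, one vertex of $\Pi_Z$ therefore has type $\ty T_2$, and so does all of $\Pi_Z$. Hence no vertex of $Z^j$ has type $\ty O$. Identifying vertices with their images, we get $Z^j_i\subseteq V_{\ty A_{a_j+i}}$ for all $i$.

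Let $b_i$ and $e_i$ be the $\lceil\gamma|Z^j_i|\rceil$th vertex of $Z^j_i$ from the beginning and from the end of the order $\prec$, respectively. By (iii), there is a blue edge from some $x\in Z^j_i$ with $e_i\preceq x$ to some $y\in Z^j_{i+1}$ with $y\preceq b_{i+1}$. This forces $x\prec y$, so $e_i\prec b_{i+1}$. The intervals $[b_i,e_i]$ are therefore disjoint. The $i$th one contains at least $(1-2\gamma)x^j_in$ vertices of a single type, so its length is at least $3(1-2\gamma)x^j_in-2$. Summing over $i$ gives
\[
3n\ge3\cdot0.998\cdot1.007\,n-2L,
\]
which is false for large $n$.

\medskip\noindent\textbf{Proof of (b).} The system has a chain with some profile $j$. Map each $Z^j_i$ onto the $i$th set of this chain. By (ii), all edges inside $Z^j$ go to blue edges. Assign types to the other vertices as follows.
\begin{itemize}
\item The vertex $w_i$ gets $\ty L$, $\ty C$ or $\ty R$ according as $i<j$, $i=j$ or $i>j$.
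\item The path $\Pi_j$ gets $\ty T_1$, and the paths $\Pi_{j'}$ with $j'\ne j$ get $\ty F_1$.
\item The path $\Pi_Z$ gets $\ty T_2$ if $Z\subseteq Z^j$, and $\ty F_2$ otherwise.
\item The core vertices outside $Z^j$ get $\ty O$.
\end{itemize}
By~\eqref{eq:red}, every edge that is not inside $Z^j$ joins two types $\sigma,\tau$ with $\chi(\sigma,\tau)$ blue. Embed these vertices one at a time. A vertex of type $\sigma$ has at least $(\kappa-\xi)n$ possible images in $W_\sigma$. At most $\kappa n/2$ are already used, and at most $\Delta_1\xi n$ are excluded by its embedded neighbors. So the embedding can be completed. \qed

\section{Proof of Lemma~\ref{lem:frame}}\label{sec:frame}

Put $\gamma=1/(4s^2)$ and $u'=u-u/(4s)=u-11\kappa n$. For each anchor $\sigma$ take a set $Y_\sigma=\{y_{\sigma,1},\dots,y_{\sigma,u'}\}$. For all distinct anchors $\sigma,\tau$ with $\chi(\sigma,\tau)=c$, place a connected $\gamma$-joined graph from Lemma~\ref{lem:joined} between $Y_\sigma$ and $Y_\tau$, and add the edges $y_{\sigma,i}y_{\tau,i'}$ with $|i-i'|=1$. Add a disjoint copy of $D$, with vertices $v_1,v_2,\dots$. Join $v_i$ to $y_{\rho,i}$ for every anchor $\rho$ such that $\chi(\rho,\sigma)=c$ for all $\sigma\in\Lambda(v_i)$. This is $F(D)$.

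Its maximum degree is at most $\Delta_2=s(d_\gamma+2)+\Delta_1$, and its order is between $M/2$ and $M$. By (P1), any two anchors have a common neighbor in color $c$ among the anchors, and each $v_i$ has a neighbor in some $Y_\rho$. So $F(D)$ is connected.

\medskip\noindent\textbf{Proof of (a).} Consider an embedding of $F(D)$ in $G$ in a color $c'$. For anchors $\sigma,\tau$, write $\sigma\to\tau$ if at least $\gamma u'$ vertices of $Y_\sigma$ are mapped into $V_\tau$. Suppose that some $i$ anchors point, between them, to at most $i-1$ anchors. The working types have at most $u/4$ vertices in total, so
\[
iu-u/4\le iu'\le(i-1)u+u/4+s^2\gamma u'\le iu-u/2,
\]
which is impossible. By Hall's theorem, there is a permutation $\pi$ with $\sigma\to\pi\sigma$ for all $\sigma$. If $\sigma\ne\tau$ and $\chi(\sigma,\tau)=c$, then $(Y_\sigma,Y_\tau)$ is $\gamma$-joined, and so $\chi(\pi\sigma,\pi\tau)=c'$. By (P2), $\pi$ is the identity and $c'=c$.

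Call a vertex of $Y_\sigma$ \emph{correct} if it is mapped into $V_\sigma$. By (P1) with $\Lambda=\{\sigma\}$,
\begin{equation}\label{eq:correct}
\begin{gathered}
\text{a vertex of $Y_\sigma$ is correct if it has a correct neighbor in $Y_\rho$}\\
\text{for every anchor $\rho\ne\sigma$ with $\chi(\rho,\sigma)=c$.}
\end{gathered}
\end{equation}
Each such $Y_\rho$ has at least $\gamma u'$ correct vertices, so fewer than $\gamma u'$ vertices of $Y_\sigma$ lack a correct neighbor in it. Altogether, fewer than $s^2\gamma u'<u'$ vertices are incorrect. Hence there is an $i$ such that $y_{\sigma,i}$ is correct for all $\sigma$. By~\eqref{eq:correct}, the same then holds for $i-1$ and $i+1$, and by induction for every index.

Finally, suppose that $v_i$ is mapped into $V_\tau$ with $\tau\notin\Lambda(v_i)$. By (P1), $v_i$ has a neighbor $y_{\rho,i}$ with $\chi(\rho,\tau)\ne c$, a contradiction. So $D$ is realized in $G$.

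\medskip\noindent\textbf{Proof of (b).} Start with the realization of $D$, and embed the vertices $y_{\sigma,i}$ one at a time, each into $W_\sigma$. Every embedded neighbor of $y_{\sigma,i}$ lies in a set $W_\tau$ with $\chi(\sigma,\tau)=c$. So the number of available images is at least
\[
(u-\xi n)-u'-\kappa n/2-\Delta_2\xi n>0. \tag*{\qed}
\]

\section{Proof of Lemma~\ref{lem:force}}\label{sec:force}

Let $\beta>0$ be a constant that is sufficiently small in terms of $\xi$, $s$ and $M/n$. Put
\[
\eps_0=\beta,\qquad\zeta=\beta^2/4,\qquad d=12/\zeta,\qquad d'=\lceil8d/\zeta\rceil,\qquad\Delta_3=d'd_\beta .
\]
Let $\eps\le\beta/2$ be small enough for Theorem~\ref{thm:almost} with $\Delta_3$ and $\beta$. Let $k_0=\lceil d\rceil$, and let $k_1$ be given by Theorem~\ref{thm:reg}.

Let $k_0\le k\le k_1$, and let $B$ be a connected graph on at least $(1-3\beta)k$ of the elements of $[k]$, with $\Delta(B)\le d'$. Fix a graph $F_{k,B}$ as follows. Replace each vertex $i$ of $B$ by a set $U_i$ of size $\lfloor(1-2\beta)M_0/k\rfloor$, and each edge of $B$ by a connected $\beta$-joined graph from Lemma~\ref{lem:joined}. Then $F_{k,B}$ is connected, its maximum degree is at most $\Delta_3$, and its order is between $(1-7\beta)M$ and $M$.

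Let $\mc E$ consist of those graphs $F_{k,B}$ that have no monochromatic copy in $G_0$. Its size is at most a constant, and (a) holds by definition.

For (b), apply Theorem~\ref{thm:reg} to the given coloring, obtaining clusters $C_1,\dots,C_k$. Call $ij$ a \emph{$c$-pair} if $(C_i,C_j)$ is $\eps$-regular and has density at least $\beta$ in color $c$. Every regular pair is a $c$-pair for at least one $c$.

\begin{claim}\label{cl:sparse}
There is a graph $\Gamma$ on $[k]$, consisting of regular pairs, with $\Delta(\Gamma)\le d'$ and the following property. If $c$ is a color and $S,T\subseteq[k]$ are such that $S\times T$ contains at least $\zeta k^2$ ordered $c$-pairs, then one of these is an edge of $\Gamma$.
\end{claim}

\begin{proof}
Select each regular pair independently with probability $d/k$. The stated property, with $\zeta/2$ in place of $\zeta$, fails with probability at most $2\cdot4^ke^{-d\zeta k/4}<1/2$. With probability at least $1/2$, at most $dk$ pairs are selected. Fix an outcome in which both events are favorable. At most $\zeta k/4$ vertices have degree greater than $d'$, and they lie in at most $\zeta k^2/2$ ordered pairs. Delete all edges at these vertices.
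\end{proof}

Give an edge of $\Gamma$ color $c$ if it is a $c$-pair; an edge may get both colors. Between two disjoint sets of size at least $\beta k$ there are at least $\beta^2k^2/2=2\zeta k^2$ regular pairs. So $\Gamma$ has an edge between any two such sets.

\begin{claim}
Some monochromatic component of $\Gamma$ has at least $(1-3\beta)k$ vertices.
\end{claim}

\begin{proof}
If no red component is this large, then the red components can be grouped into two sets $S,T$, each of size at least $3\beta k$. All edges of the bipartite graph $\Gamma[S,T]$ are blue. Suppose that a union of components of $\Gamma[S,T]$ contains at least $\beta k$ vertices of $S$. Then it misses fewer than $\beta k$ vertices of $T$, and hence it also misses fewer than $\beta k$ vertices of $S$. A minimal such union therefore has more than $2\beta k$ vertices in $S$. Removing any one of its components leaves fewer than $\beta k$, so that component alone has at least $\beta k$ vertices in $S$. It thus misses fewer than $2\beta k$ vertices in total.
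\end{proof}

Let $B$ be such a component, in color $c'$. By Theorem~\ref{thm:almost}, our coloring contains $F_{k,B}$ in color $c'$, so $F_{k,B}\notin\mc E$. Hence there is a monochromatic embedding $\psi$ of $F_{k,B}$ in $G_0$. After interchanging the colors in our coloring if necessary, we may assume that $\psi$ also uses color $c'$. Let $c$ be the other color.

Identify each $U_i$ with an arbitrary subset of $C_i$ of the same size, and put $W'_\sigma=\psi^{-1}(V_\sigma)$. Then $|V_\sigma|-7\beta M\le|W'_\sigma|\le|V_\sigma|$. Let $S_\sigma$ be the set of $i\in V(B)$ with $|U_i\cap W'_\sigma|\ge\beta|U_i|$.

Suppose that $\chi(\sigma,\tau)=c$. If $ij$ were an edge of $B$ with $i\in S_\sigma$ and $j\in S_\tau$, then $\psi$ would map some edge of $F_{k,B}$ to an edge between $V_\sigma$ and $V_\tau$, which has the wrong color. So by Claim~\ref{cl:sparse}, $S_\sigma\times S_\tau$ contains fewer than $\zeta k^2$ ordered $c'$-pairs.

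Now count the pairs $(x,y)\in W'_\sigma\times W'_\tau$ for which $xy$ has color $c'$. At most $2\beta M^2$ of them have the cluster of $x$ outside $S_\sigma$ or the cluster of $y$ outside $S_\tau$. Of the rest, at most $\beta M^2$ are of each of the following four kinds: inside a cluster, in an irregular pair, in a regular pair that is not a $c'$-pair, and in a $c'$-pair. So there are at most $6\beta M^2$ in all.

Obtain $W_\sigma$ from $W'_\sigma$ by deleting every vertex that has more than $\xi n/2$ neighbors in color $c'$ in some $W'_\tau$ with $\chi(\sigma,\tau)=c$. Then
\[
|V_\sigma|-|W_\sigma|\le7\beta M+\frac{12(s+11)\beta M^2}{\xi n}\le\xi n
\]
by the choice of $\beta$. So $(W_\sigma)$ is $c$-good. \qed

\section{Proof of Lemma~\ref{lem:single}}\label{sec:single}

Call the vertices of $F$ the \emph{old} vertices of $F^+$, and call the vertices $z_v$ \emph{new}. We use the same words for $Q^+$ and its multiples.

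\subsection{The coloring}

Let $F\in\mc F$, and let $I$ be an independent set in $F^+$. Map each $v\in V(F)$ to itself if $v\notin I$, and to $z_v$ if $v\in I$. No edge of $F$ has both ends in $I$, so this embeds $F$ in $F^+-I$. Every remaining vertex of $F^+-I$ is some $z_v$ with $v\notin I$, and is adjacent to $v$. Hence
\begin{equation}\label{eq:plus}
\text{$F^+-I$ is connected and contains a copy of $F$.}
\end{equation}

To prove (a), add to $G$ a red clique $X$ on $mf-1$ vertices and a blue clique $Y$ on $2mf-1$ vertices. Color the edges between $X$ and $V(G)$ blue, and all edges leaving $Y$ red.

Since $|H|=2mf>|Y|$, a blue $H$ would have a component $F^+$ inside $X\cup V(G)$. Its vertices in $X$ form an independent set. So by~\eqref{eq:plus}, $G$ would contain a blue $F$, which it does not.

In a red $H$, each component $F^+$ meets $Y$ in an independent set $I$. By~\eqref{eq:plus}, the graph $F^+-I$ lies entirely in $X$ or entirely in $G$, and it cannot lie in $G$. So each component $F^+$ has at least $|F|$ vertices in $X$. This gives $|X|\ge mf$, a contradiction.

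\subsection{Junctions}

Put $t=2\Delta+2$ and $\lambda=1/(10t)$, so that $\Delta(Q^+)<t$. Let $\eps_1$ and $\alpha$ be given by Theorem~\ref{thm:blow} for degree $t$, density $\lambda$ and $3t$ sets.

\begin{defn}
A \emph{junction of order $a$} in a colored complete graph consists of disjoint sets $X_1,\dots,X_t,Y_1,\dots,Y_{2t}$, each of size $w=af/t$. Writing $X=\bigcup X_i$ and $Y=\bigcup Y_j$, we require the following, possibly after the two colors are interchanged.
\begin{enumerate}
\item[(J1)] All pairs $(X_i,X_{i'})$ with $i\ne i'$ and all pairs $(X_i,Y_j)$ are $(\eps_1,\lambda)$-super-regular in red. All pairs $(Y_j,Y_{j'})$ with $j\ne j'$ are $(\eps_1,\lambda)$-super-regular in blue.
\item[(J2)] For each vertex outside $X\cup Y$, the fraction of its edges to $X_i$ that are red is within $\lambda$ of the corresponding fraction for $X$, for all $i$. The same holds for each $Y_j$ and $Y$.
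\end{enumerate}
\end{defn}

A junction of order $a$ has $3af$ vertices. By Theorems~\ref{thm:hs} and~\ref{thm:blow}, it contains $aQ^+$ in both colors: in blue inside $Y$, and in red with the old vertices in $X$ and the new vertices in $Y$.

\begin{claim}\label{cl:junction}
There is a $C=C(\Delta)$ such that the following holds if $f$ is large. Every colored complete graph on $N\ge Cf$ vertices contains a monochromatic $\lceil N/(3f)\rceil Q^+$ or a junction of order at least $N/(Cf)$.
\end{claim}

\begin{proof}
Let $\eta=\min\{\eps_1/(2t),1/100\}$ and $b=\lceil10/\eta\rceil$. Choose $b'\ge t$ so that every colored $K_{b',b'}$ contains a monochromatic $K_{2b,2b}$. Apply Theorem~\ref{thm:reg} with $\eps$ and $1/k_0$ sufficiently small in terms of $b'$ and $\eta$. Let $k$ be the number of clusters and $w_0$ their size. By choosing $C$ large, we can make $w_0/f$ as large as we wish.

Form a graph on $[k]$ from the regular pairs, and give each edge its majority color. Every vertex has at most $\eps k$ non-neighbors. So every set of at least $k/20$ vertices contains a clique of order $R(K_{b'})$, and hence a monochromatic $K_{b'}$. Take disjoint monochromatic copies of $K_{b'}$ that cover at least $0.95k$ vertices.

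\medskip\noindent\textbf{Case 1:} The cliques of one color cover at least $0.8k$ vertices.

By Theorems~\ref{thm:hs} and~\ref{thm:almost}, the clusters of each of these cliques contain $\lfloor0.95b'w_0/(2f)\rfloor$ disjoint copies of $Q^+$ in this color. These cover at least $0.9b'w_0$ vertices. In total we cover at least $0.7N$ vertices, and so we have at least $N/(3f)$ copies.

\medskip\noindent\textbf{Case 2:} The cliques of each color cover at least $0.15k$ vertices.

Fix a red clique. The non-neighbors of its vertices meet at most $b'\eps k<0.15k/b'$ blue cliques, so it is completely joined to some blue clique. Between the two there is a monochromatic $K_{2b,2b}$. By the symmetry of the colors, we may assume that it is red. Let $X'$ be the union of $b$ of its clusters in the red clique, and let $Y'$ be the union of its $2b$ clusters in the blue clique. Call an edge in $X'\cup Y'$ \emph{proper} if it is blue and lies in $Y'$, or is red and meets $X'$.

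Let $S,T$ be disjoint sets of size at least $\eta bw_0$, each contained in $X'$ or in $Y'$. At most a fraction $1/(\eta b)$ of the pairs in $S\times T$ lie inside a cluster. At most a fraction $4\eps/\eta$ involve a piece $S\cap C_i$ or $T\cap C_i$ of size less than $\eps w_0$. Among the remaining pairs, proper edges have density at least $1/2-\eps$. Therefore
\begin{equation}\label{eq:dense}
\text{at least $|S||T|/3$ edges between $S$ and $T$ are proper.}
\end{equation}

It follows that, for $P,P'\in\{X',Y'\}$, at most $2\eta bw_0$ vertices of $P$ send fewer than $|P'|/4$ proper edges to $P'$. Otherwise, let $S$ consist of $\lceil\eta bw_0\rceil$ such vertices; then $S$ and $P'\setminus S$ violate~\eqref{eq:dense}. Delete all these vertices.

Let $a$ be the largest multiple of $t$ with $af\le(1-4\eta)bw_0$. Then $af\ge(1-5\eta)bw_0$, so $a\ge N/(Cf)$ if $C$ is large. Among the remaining vertices, choose $X\subseteq X'$ and $Y\subseteq Y'$ with $|X|=af$ and $|Y|=2af$. Each vertex of $X\cup Y$ sends proper edges to at least a fifth of $X$ and at least a fifth of $Y$.

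Split $X$ and $Y$ at random into parts of size $w=af/t$. By Chernoff's bound for the hypergeometric distribution, (J2) and the degree conditions in (J1) hold with probability tending to $1$. The density conditions in (J1) follow from~\eqref{eq:dense}, because $\eps_1w\ge\eta bw_0$.
\end{proof}

\subsection{Proof of part (b)}

Let $m$ be sufficiently large in terms of $\Delta$, $\ell$, $C$ and $\alpha$. Suppose that the given coloring has no monochromatic $H$. Remove junctions one at a time, using Claim~\ref{cl:junction}, for as long as at least $Cf$ vertices remain.

Suppose that the junctions removed so far have total order $m-m'$. They contain $(m-m')Q^+$ in both colors, so $m'\ge1$. There remain $3m'f+r-2\ge3m'f$ vertices. The first outcome of Claim~\ref{cl:junction} would complete a monochromatic $H$, so it never occurs. The process therefore ends with a set $E$ of remaining vertices satisfying
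\[
|E|=3m'f+r-2<Cf,\qquad 1\le m'<C .
\]

Let $X,Y$ be the first junction removed, and name the colors so that (J1) holds as stated. It satisfies (J2) for all vertices of $E$. Its order $a$ is at least $3m/C$, and so is as large as we wish in terms of $\Delta$, $\ell$, $C$ and $\alpha$. To reach a contradiction, it is enough to find a monochromatic $H'=(a+m')Q^+$ in $X\cup Y\cup E$.

Let $E_b$ be the set of vertices of $E$ with at least $2\lambda|Y|$ blue neighbors in $Y$. Let $E_r$ be the set of vertices of $E\setminus E_b$ with at least $2\lambda|X|$ red neighbors in $X$, and let $E_0=E\setminus(E_b\cup E_r)$. Remove disjoint monochromatic members of $\mc F$ from $E_0$ until fewer than $r$ of its vertices remain. Let the red ones cover $f_r$ vertices and the blue ones $f_b$ vertices. Then
\[
(|E_r|+f_r)+(|E_b|+f_b)\ge|E|-(r-1)=3m'f-1 .
\]
Hence $|E_r|+f_r\ge m'f$ or $|E_b|+f_b\ge2m'f$.

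In either case we begin the embedding of $H'$ in the same way. At most $Cf/(M/2)\le2C\ell\le a/2$ members of $\mc F$ were removed. So we can use those of the relevant color as the old vertices of distinct components of $H'$. The other components contain at least $af/2\ge t^2Cf$ old vertices. Among these we can greedily choose a set $Z$, of any prescribed size at most $Cf$, whose vertices are pairwise at distance at least $3$ in $H'$.

\medskip\noindent\textbf{Case 1:} $|E_r|+f_r\ge m'f$.

We embed $H'$ in red. Take $|Z|=|E_r|$ and map $Z$ onto $E_r$. At most $(a+m')f-f_r-|E_r|\le af$ old vertices remain. By Theorem~\ref{thm:hs}, we can assign them to $X_1,\dots,X_t$ so that each set receives an independent set of at most $w$ vertices. Distribute the $(a+m')f\le2af$ new vertices evenly among $Y_1,\dots,Y_{2t}$.

Give each unembedded vertex with embedded neighbors a target set, namely the common red neighborhood of their images in its assigned set. An old vertex has at most one such neighbor, and it lies in $E_r$. By (J2), its target set has size at least $\lambda w$. A new vertex has at most $\Delta+1$ such neighbors, and none lies in $E_b$. By (J2), its target set has size at least $(1-3\lambda(\Delta+1))w\ge\lambda w$. At most $t|E|\le\alpha w$ vertices have target sets, so Theorem~\ref{thm:blow} completes the embedding.

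\medskip\noindent\textbf{Case 2:} $|E_b|+f_b\ge2m'f$.

We embed $H'$ in blue. Any $\Delta+1$ vertices of $E_0$ have at least $(1-2\lambda(\Delta+1))|X|>Cf$ common blue neighbors in $X$. So the components whose old vertices lie in $E_0$ can be completed greedily, with their new vertices in $X$.

Take $|Z|=|E_b|$ and map $Z$ onto $E_b$. At most $2(a+m')f-2f_b-|E_b|\le2af$ vertices remain. By Theorem~\ref{thm:hs}, we can assign them to $Y_1,\dots,Y_{2t}$ so that each set receives an independent set of at most $w$ vertices. Each of them has at most one embedded neighbor, which lies in $E_b$. By (J2), the resulting target sets have size at least $\lambda w$, and there are at most $t|E|\le\alpha w$ of them. Again Theorem~\ref{thm:blow} completes the embedding.

\medskip
Both cases give a monochromatic $H$, which proves (b). The formula for $R(H)$ follows by applying (a) to a colored complete graph on $R(\mc F)-1$ vertices, and (b) with $r=R(\mc F)$. \qed

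\end{document}
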